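\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\og}{\operatorname{og}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of the Chen--Raspaud Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Raspaud conjectured, and Wu and Lu recently proved, that odd girth at
least $2k+1$ and maximum average degree less than $2+1/k$ guarantee a
$(2k+1:k)$-coloring. We give a short self-contained proof, based on vertex
elimination and a greedy lemma about sets.
\end{abstract}

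\section{Introduction}

By a graph we mean a finite simple graph. We use the notation
$[n]=\{1,\ldots,n\}$ and $x^+=\max\{x,0\}$, and we denote the symmetric
difference of sets $A$ and $B$ by $A\sd B$. An \emph{$(a:b)$-coloring} of a
graph $G$ gives every vertex a $b$-subset of $[a]$ in such a way that the two
sets on each edge are disjoint. In other words, it maps $G$ homomorphically to
the Kneser graph $KG(a,b)$; see Stahl~\cite{Stahl}.

The \emph{maximum average degree} $\mad(G)$ is the largest value of
$2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. The \emph{odd girth}
$\og(G)$ is the least length of an odd cycle of $G$, and is infinite if there
is no such cycle. The following conjecture links these two parameters.

\begin{conjecture}[Chen--Raspaud~\cite{ChenRaspaud}]\label{conj:CR}
For $k\ge2$, all graphs of odd girth at least $2k+1$ and maximum average degree
less than $2+1/k$ are $(2k+1:k)$-colorable.
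\end{conjecture}

The cases $k=2$, $3$, and $4$ were settled, respectively, by Chen and
Raspaud~\cite{ChenRaspaud}, by {\L}yczek, Nazarczuk, and
Rz\k{a}\.{z}ewski~\cite{LNR}, and by Choi~\cite{Choi}.
Nazarczuk~\cite{Nazarczuk} independently found a computer-assisted proof for
$k=4$.

Wu and Lu~\cite{WuLu} proved the conjecture for every $k$; theirs is the only
earlier proof of the general case that we know. It applies discharging to a
minimal counterexample, and relies on a path criterion of Klostermeyer and
Zhang~\cite{KZ}, on four structural and replacement lemmas of Choi, and on one
further replacement lemma. Its core is a Helly-type
theorem~\cite[Theorem~4.1]{WuLu} that supplies the color of a single vertex. To
obtain that theorem, Wu and Lu find a common point of several Hamming balls and
then correct its weight by means of an inequality for pair covers.

The purpose of this paper is to prove their result in a simpler way.

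\begin{theorem}[Wu--Lu~\cite{WuLu}]\label{thm:main}
For each positive integer $k$, every graph $G$ with $\og(G)\ge2k+1$ and
$\mad(G)<2+1/k$ is $(2k+1:k)$-colorable.
\end{theorem}

On the graph side, we give the edges lengths and use a single operation: delete
a vertex and join its neighbors in pairs. A count of arcs on a circle shows
that this preserves sparsity (Lemma~\ref{lem:elim}), so no analysis of threads
and no discharging rules are needed. The operation is a uniform version of the
star and triangle replacements in~\cite{Choi,Nazarczuk,WuLu}. Edge lengths were
used earlier by Beaudou, Foucaud, and Naserasr~\cite{BFN} to map
$K_4$-minor-free graphs of odd girth at least $2k+1$ to $KG(2k+1,k)$.

On the set side, we follow Wu and Lu in reducing the problem to their
Helly-type theorem, which appears here as Theorem~\ref{thm:local}. The main
simplification is its new proof (Lemma~\ref{lem:sets}). As in their
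Hamming-ball lemma, we remove one point at a time and exploit the fact that two
disjoint pairs of constraints cannot both be restrictive. However, the size of
the set we seek stays fixed throughout. This makes the weight correction and
the pair-cover inequality unnecessary. None of the cited results is used in our
proofs.

\section{Networks and elimination}\label{sec:networks}

From now on $k\ge1$ is fixed, $m=2k+1$, and $U=[m]$. We call the $k$-subsets of
$U$ \emph{colors}. For $X\subseteq U$, let $X^{(t)}$ be $X$ if $t$ is even and
$U\setminus X$ if $t$ is odd. Complementing two sets does not change their
symmetric difference, so
\begin{equation}\label{eq:shift}
 X^{(s)}\sd Y^{(t)}=X\sd Y^{(s+t)}.
\end{equation}
Two colors $X$ and $Y$ are \emph{$t$-compatible} if
\[
 |X\sd Y^{(t)}|\le t.
\]
This relation is symmetric by \eqref{eq:shift}. It restates the condition of
Klostermeyer and Zhang~\cite{KZ} for a walk of length $t$ from $X$ to $Y$ in
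$KG(m,k)$, but we use it only as a definition. Since
$|X\sd(U\setminus Y)|=1+2|X\cap Y|$, two colors are $1$-compatible exactly when
they are disjoint.

A \emph{network} $N$ is a finite multigraph, with loops allowed, in which every
edge has a positive integer \emph{length}. A \emph{coloring} of $N$ assigns
colors to the vertices so that the ends of each edge of length $t$ receive
$t$-compatible colors. The length of a walk is the sum of the lengths of its
edges, counted with multiplicity. An edge of length $t$ has \emph{weight}
$(m-t)^+$, and $w_N(Z)$ denotes the total weight of the edges with both ends in
$Z\subseteq V(N)$. We call $N$ \emph{admissible} if
\begin{itemize}
\item[(N1)] no closed walk has odd length less than $m$, and
\item[(N2)] $w_N(Z)<m|Z|$ for every nonempty $Z\subseteq V(N)$.
\end{itemize}

\begin{lemma}[Elimination lemma]\label{lem:elim}
Let $v$ be a vertex of a loopless admissible network $N$. Let the edges at $v$
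be $vx_1,\ldots,vx_d$, where the $x_i$ may repeat, and suppose that their
lengths $t_1,\ldots,t_d$ satisfy
\begin{equation}\label{eq:light}
 t_1,\ldots,t_d\in[2k]\qquad\text{and}\qquad\sum_{i=1}^d(m-t_i)<2m.
\end{equation}
Form $N'$ from $N-v$ by adding an edge $x_ix_j$ of length $t_i+t_j$ for all
$i<j$. Then $N'$ is admissible.
\end{lemma}

\begin{proof}
Rerouting each new edge through $v$ turns a closed walk of $N'$ into a closed
walk of $N$ of the same length. This gives (N1).

For (N2), take a nonempty $Z\subseteq V(N')$, and put $I=\{i:x_i\in Z\}$ and
$s=\sum_{i\in I}(m-t_i)$. Lay arcs $B_i$, $i\in I$, end to end around the
circle $\mathbb Z/m\mathbb Z$, where $B_i$ has $m-t_i$ points. As $s<2m$, no
point is covered three times, and exactly $(s-m)^+$ points are covered twice.
The new edge indexed by $i<j$ in $I$ has weight
$(|B_i|+|B_j|-m)^+\le|B_i\cap B_j|$. The new edges inside $Z$ therefore have
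total weight at most $(s-m)^+$, and
\[
 w_{N'}(Z)\le w_N(Z)+(s-m)^+
 =\max\bigl\{w_N(Z),\;w_N(Z\cup\{v\})-m\bigr\}<m|Z|.\qedhere
\]
\end{proof}

\section{A set-system lemma}\label{sec:sets}

To color an eliminated vertex, we shall construct the complement $T$ of its
color. This is a $(k+1)$-set subject to constraints of the form
$|T\cap A_i|\le c_i$, for which conditions \eqref{eq:one} and \eqref{eq:two}
below are clearly necessary. We do not prescribe the sizes of the $A_i$ or of
the ground set, and this allows an induction.

\begin{lemma}[Greedy lemma]\label{lem:sets}
Let $c_1,\ldots,c_d\in[k]$ satisfy
\begin{equation}\label{eq:caps}
 \sum_{i=1}^d(k-c_i)<2k.
\end{equation}
Let $W$ be a set of size $k+1+r$, where $r\ge0$, and let
$A_1,\ldots,A_d\subseteq W$ satisfy
\begin{align}
 |W\setminus A_i|&\ge k+1-c_i &&\text{for all }i,\label{eq:one}\\
 |W\setminus(A_i\cup A_j)|&\ge k+1-c_i-c_j &&\text{for all }i\ne j,\label{eq:two}\\
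 \sum_{i=1}^d(|A_i|-c_i)^+&\le2r.\label{eq:excess}
\end{align}
Then some $(k+1)$-set $T\subseteq W$ has $|T\cap A_i|\le c_i$ for all $i$.
\end{lemma}

\begin{proof}
We argue by induction on $r$. Put $q_i=|A_i|-c_i$. An index with $q_i\le0$
places no restriction on $T$, and discarding it preserves the hypotheses. If no
index remains, as must happen when $r=0$, then any $(k+1)$-set will do. So
assume that $d\ge1$, that $r\ge1$, that every $q_i$ is positive, and that
$c_1\le\cdots\le c_d$. In the first two cases we construct $T$ directly.

\medskip
\noindent\textbf{Case 1.} \emph{Equality holds in \eqref{eq:one} for some $i$.}
Then $q_i=r$, so $\sum_{j\ne i}q_j\le r$ by \eqref{eq:excess}. For $j\ne i$,
comparing this equality with \eqref{eq:two} gives $|A_j\setminus A_i|\le c_j$,
that is, $|A_i\cap A_j|\ge q_j$. Choose $q_j$ points of $A_i\cap A_j$ for each
$j\ne i$, and extend the chosen points to an $r$-subset $S$ of $A_i$. Then
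$|S\cap A_j|\ge q_j$ for every $j$, including $j=i$, so $T=W\setminus S$ works.

\medskip
\noindent\textbf{Case 2.} \emph{The set $A_1$ is disjoint from all other $A_j$.}
Let $J=\{j\ge2:c_1+c_j\le k\}$. We have
\[
 \sum_{j\in J}(k+1-c_1-c_j)\le k+1-c_1.
\]
This is clear if $|J|\le1$. If $|J|\ge2$, then by \eqref{eq:caps} the left side
is
\[
 \sum_{j\in J}(k-c_j)-|J|(c_1-1)\le(k+c_1-1)-2(c_1-1)=k+1-c_1.
\]
For each $j\in J$, use \eqref{eq:two} to choose $k+1-c_1-c_j$ points of
$W\setminus(A_1\cup A_j)$. By \eqref{eq:one} and the bound just proved, the
chosen points extend to a subset of $W\setminus A_1$ of size $k+1-c_1$. Add
$c_1$ points of $A_1$ to obtain $T$. Then $|T\cap A_1|=c_1$, and for $j\ge2$,
\[
 |T\setminus A_j|\ge c_1+(k+1-c_1-c_j)^+\ge k+1-c_j,
\]
so $|T\cap A_j|\le c_j$.

\medskip
\noindent\textbf{Case 3.} \emph{Neither of the previous cases applies.}
Let $j\ge2$ be the least index such that $A_j$ meets $A_1$. Choose
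$u\in A_1\cap A_j$, and delete $u$ from $W$ and from every $A_i$. By induction,
it suffices to check the hypotheses with $r-1$ in place of $r$. Condition
\eqref{eq:caps} is unaffected. Condition \eqref{eq:one} survives because it was
strict, and \eqref{eq:excess} survives because both $q_1$ and $q_j$ decrease.

Consider \eqref{eq:two} for a pair $g,h$. We may assume that
$u\notin A_g\cup A_h$, since otherwise the left side is unchanged, and that
$c_g+c_h\le k$, since otherwise the right side is at most zero. The indices
$1,j,g,h$ are then distinct, so \eqref{eq:caps} gives
\[
 c_1+c_j+c_g+c_h>2k\qquad\text{and}\qquad c_1+c_g+c_h>k.
\]
The first inequality yields $c_1+c_j>k\ge c_g+c_h$. Since $c_1$ is the smallest
of the $c_i$, it follows that $c_j$ exceeds both $c_g$ and $c_h$. Hence
$g,h<j$, and $A_1$ is disjoint from $A_g\cup A_h$ by the choice of $j$. After
$u$ is deleted, the number of points outside $A_g\cup A_h$ is therefore still
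at least
\[
 |A_1\setminus\{u\}|\ge c_1\ge k+1-c_g-c_h.\qedhere
\]
\end{proof}

\section{Compatible colors and local extension}\label{sec:local}

Taking $W=U$ in Lemma~\ref{lem:sets} gives the theorem of Wu and
Lu~\cite[Theorem~4.1]{WuLu}, in the following form.

\begin{theorem}\label{thm:local}
Let $t_1,\ldots,t_d$ satisfy \eqref{eq:light}, and let $X_1,\ldots,X_d$ be
colors such that $X_i$ and $X_j$ are $(t_i+t_j)$-compatible whenever $i\ne j$.
Then some color $S$ is $t_i$-compatible with $X_i$ for all $i$.
\end{theorem}

\begin{proof}
Write $t_i=2c_i-p_i$ with $c_i\in[k]$ and $p_i\in\{0,1\}$, and put
$A_i=X_i^{(t_i)}$, so that $|A_i|=k+p_i$. We check the hypotheses of
Lemma~\ref{lem:sets} with $W=U$ and $r=k$, using
$\sum_i(m-t_i)\le4k+1$.

Condition \eqref{eq:caps} is trivial for $d\le1$. For $d\ge2$, summing
$2(k-c_i)\le m-t_i-1$ gives $2\sum_i(k-c_i)\le4k+1-d<4k$. Condition
\eqref{eq:one} holds because $p_i\le c_i$. By \eqref{eq:shift} and
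compatibility, $|A_i\sd A_j|\le t_i+t_j$ for $i\ne j$. Thus
\[
 2|A_i\cup A_j|=|A_i|+|A_j|+|A_i\sd A_j|\le2(k+c_i+c_j),
\]
which is \eqref{eq:two}. Finally, $|A_i|-c_i=\lfloor(m-t_i)/2\rfloor$, and
these nonnegative integers have sum at most $2k$. This is \eqref{eq:excess}.

Let $T$ be the set given by the lemma. Then $S=U\setminus T$ is a color, and
\[
 |S\sd A_i|=2|A_i\setminus S|+|S|-|A_i|=2|T\cap A_i|-p_i\le t_i
\]
for every $i$.
\end{proof}

\section{Induction and consequences}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $G$ as a network in which every edge has length $1$, and hence weight
$2k$. A shortest odd closed walk in a graph is a cycle, so the bound on
$\og(G)$ gives (N1). The bound on $\mad(G)$ gives (N2). The colorings of this
network are precisely the $(2k+1:k)$-colorings of $G$. It is therefore enough
to show that \emph{every admissible network $N$ has a coloring}.

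We use induction on $|V(N)|$, starting from the empty network. An edge of
length at least $m$ is satisfied by every assignment of colors, since $|U|=m$.
So is a loop of length less than $m$, since its length is even by (N1). Delete
all these edges; the network remains admissible, and we still call it $N$.

The sum over all vertices of the weight of their incident edges is
$2w_N(V(N))<2m|V(N)|$. Hence there is a vertex $v$ whose incident edges
$vx_1,\ldots,vx_d$ have lengths satisfying \eqref{eq:light}. The network $N'$
of Lemma~\ref{lem:elim} is admissible, so by induction it has a coloring $f$.
The new edges ensure that $f(x_i)$ and $f(x_j)$ are $(t_i+t_j)$-compatible for
all $i\ne j$. Theorem~\ref{thm:local}, applied with $X_i=f(x_i)$, now provides
a color for $v$ that extends $f$ to a coloring of $N$.
\end{proof}

The argument is also an algorithm.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, a $(2k+1:k)$-coloring of $G$
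can be found in time polynomial in $k$ and $|V(G)|$.
\end{corollary}

\begin{proof}
There are $|V(G)|$ eliminations. Each has $d\le4k+1$ by \eqref{eq:light}, and
so creates $O(k^2)$ edges. The vertices are then colored in reverse order. For
each of them, the proof of Lemma~\ref{lem:sets} deletes at most $k$ points and
then constructs $T$ directly.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFN}
L.~Beaudou, F.~Foucaud, and R.~Naserasr,
Homomorphism bounds and edge-colourings of $K_4$-minor-free graphs,
\emph{J. Combin. Theory Ser. B} 124 (2017), 128--164; arXiv:1610.03999.

\bibitem{ChenRaspaud}
M.~Chen and A.~Raspaud,
Homomorphisms from sparse graphs to the Petersen graph,
\emph{Discrete Math.} 310 (2010), 2705--2713.

\bibitem{Choi}
Choi, proof of the case $k=4$ of the Chen--Raspaud conjecture (2026),
as cited in~\cite{Nazarczuk,WuLu}.

\bibitem{KZ}
W.~Klostermeyer and C.-Q.~Zhang,
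$n$-tuple coloring of planar graphs with large odd girth,
\emph{Graphs Combin.} 18 (2002), 119--132.

\bibitem{LNR}
{\L}yczek, Nazarczuk, and Rz\k{a}\.{z}ewski,
proof of the case $k=3$ of the Chen--Raspaud conjecture (2024),
as cited in~\cite{Nazarczuk,WuLu}.

\bibitem{Nazarczuk}
M.~Nazarczuk,
An independent computer-assisted proof of the Chen--Raspaud conjecture for
$k=4$, arXiv:2610.07968 (2026).

\bibitem{Stahl}
S.~Stahl,
$n$-tuple colorings and associated graphs,
\emph{J. Combin. Theory Ser. B} 20 (1976), 185--203.

\bibitem{WuLu}
Q.~Wu and Y.~Lu,
A proof of the Chen--Raspaud conjecture, arXiv:2608.15257 (2026).

\end{thebibliography}

\end{document}
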